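\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\U}{{\cal U}}

\title{Exact dimensional reduction and effective geometries\\
from coadjoint Poincar\'e symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate out exactly the extra coordinates of any particle lagrangian
built from the Maurer-Cartan forms of the coadjoint Poincar\'e algebra, and we
determine all the space-time metrics that can be induced in this way. For the
model of Barducci, Casalbuoni and Gomis, previously reduced in a particular
limit, we obtain the effective action, the trajectories and the spectrum for
all couplings and initial data. That model contains tachyons for both signs of
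its parameter $z$. We give a model with the same symmetry and a single time,
whose oscillator tower has no tachyons. In general, a metric can be induced if
and only if it is invariant under the Poincar\'e transformations that fix the
conserved charges. In four dimensions, with a time-like charge, these are the
stationary axisymmetric metrics. One explicit invariant action gives the Kerr
and Myers-Perry black holes, with position, velocity and spin as integration
constants. For generic spin the motion remains separable when the oscillator
interaction is included. The reduction extends to strings and $p$-branes when
the extra coordinates are replaced by world-volume $p$-forms.
\end{abstract}

\section{Introduction}

The coadjoint Poincar\'e algebra is obtained by adding to the Poincar\'e
generators a vector $Z_\mu$ and an antisymmetric tensor $Z_{\mu\nu}$. Its
contractions give symmetry algebras of non-relativistic strings and branes
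\cite{BCG19}, and in three dimensions it leads to non-relativistic theories of
gravity \cite{BGS}.

Barducci, Casalbuoni and Gomis \cite{BCG} realised this algebra on a particle
with space-time coordinates $x^\mu$ and extra coordinates $\xi^{\mu\nu}$,
$\eta^\mu$. Their action depends on a mass $M$, a number $z$ and a length $R$.
They eliminated the extra coordinates in the limit $R\to\infty$,
$z\sim R^{-3}$, which served to discard the initial velocity of
$\xi^{\mu\nu}$. For $z<0$ they found harmonic motion, a tower of levels and a
conformally flat effective metric, whose curvature they computed to first
order. They concluded that extra dimensions of this kind can modify the
geometry of space-time, and they proposed to study the extension to strings
and $p$-branes. We know of no later improvement of these results.

Here we will show that no limit is needed, and that the reduction can be
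carried out for every lagrangian built from the Maurer-Cartan (MC) forms. The
extra coordinates affect the motion only through the constant values of the
charges $Z_\mu$ and $Z_{\mu\nu}$. When $Z_\mu$ is time-like, these values
define a rest frame, a centre, and a spatial antisymmetric tensor $s_{\mu\nu}$.

We first apply the reduction to a family of models containing that of
\cite{BCG}, and we find the exact trajectories, curvature and spectrum. The
effective action of \cite{BCG} is exact in the sector $s_{\mu\nu}=0$. Once all
sectors are included, their model is unstable for either sign of $z$. We
determine which members of the family are stable.

We then find all the geometries that the extra coordinates can produce. The
only restriction is invariance under the stabiliser of the charges. In
particular the effective metric can be an exact solution of the Einstein
equations. We construct a deformation of the model of \cite{BCG} which gives
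rotating black holes in every dimension $D\geq4$, and we separate its
Hamilton-Jacobi equation. Finally we give an extension to $p$-branes for which
the reduction is again exact.

Several of our tools come from earlier work. The elimination of cyclic
variables is Routh's procedure \cite{MRS}. First order actions for the Maxwell
algebra and its extensions produce electromagnetic backgrounds in a similar way
\cite{BG,GK}, and a Maxwell particle with Landau levels was studied in
\cite{FL}. An infinite extension of the Poincar\'e algebra reproduces (anti) de
Sitter geodesics order by order in the curvature \cite{GKRS}; our algebra is
finite dimensional and our results are exact. The black hole metrics are those
of Myers and Perry \cite{MP}. Their relation to the conformal Killing-Yano
tensor of flat space is known \cite{FK,FKKrev}, and so is the separability of
their geodesic equation \cite{FKK}. What we add is the identification of this
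tensor with the momentum of $\xi^{\mu\nu}$, and the resulting invariant action.
The use of world-volume $p$-forms to generate integration constants goes back
to \cite{BLT}.

The plan is as follows. Section 2 describes the invariant actions and Section 3
the family of models. Section 4 contains the reduction, the effective action
and the spectrum. In Section 5 we classify the effective geometries and
construct the black holes. Section 6 treats $p$-branes, and Section 7 contains
our conclusions.

\section{Maurer-Cartan forms and invariant actions}

We take $D\geq3$, a mostly plus metric and $\hbar=1$. The Poincar\'e group is
the proper orthochronous one. For antisymmetric tensors we write
\be
h\cdot v=\tfrac12h_{\mu\nu}v^{\mu\nu},\qquad h^2=h\cdot h,\qquad
(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu ,
\ee
so that $(a\wedge b)\cdot v=a_\mu v^{\mu\nu}b_\nu$.

Apart from the commutators with the Lorentz generators, the only non-zero
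commutator of the algebra is
$[Z_{\mu\nu},P_\rho]=i(\eta_{\mu\rho}Z_\nu-\eta_{\nu\rho}Z_\mu)$. The MC forms
on the quotient by the Lorentz group are \cite{BCG}
\be
\Omega_1^\mu=dx^\mu,\qquad \Omega_2^{\mu\nu}=d\xi^{\mu\nu},\qquad
\Omega_3^\mu=d\eta^\mu-\xi^{\mu\nu}dx_\nu .
\ee
They are Lorentz tensors and are unchanged by
\be
\delta x^\mu=a^\mu,\qquad \delta\xi^{\mu\nu}=\epsilon^{\mu\nu},\qquad
\delta\eta^\mu=\epsilon^\mu+\epsilon^{\mu\nu}x_\nu .\label{transf}
\ee
We denote the pull-back of $\Omega_3$ to the world-line by $w\,d\tau$.

It is useful to introduce a vector $F_\mu$ and an antisymmetric tensor
$h_{\mu\nu}$, which will be the momenta of $\eta^\mu$ and $\xi^{\mu\nu}$. They
are inert under \eqref{transf}. The combination
\be
J=h+F\wedge x\label{J}
\ee
then transforms under $x\to\Lambda x+a$ according to
\be
(F,J)\to(\Lambda F,\ \Lambda J+\Lambda F\wedge a).\label{act}
\ee
Let $\U$ be a manifold of pairs (vector, antisymmetric tensor) which is
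invariant under \eqref{act}. By an \emph{invariant action} we will mean
\be
S=\int d\tau\,\big[L_0(\dot x;F,h,\chi)+h\cdot\dot\xi+F\cdot w\big],
\qquad (F,h)\in\U .\label{S}
\ee
Here $\chi$ stands for possible auxiliary Lorentz tensors, and $L_0$ is a
smooth Lorentz scalar on an open Lorentz invariant domain.

Every Lorentz invariant lagrangian $L(\dot x,\dot\xi,w)$ is of this form. To
see it, leave $(F,h)$ unrestricted and take $\chi=(v,w')$ with
\be
L_0=L(\dot x,v,w')-h\cdot v-F\cdot w' .
\ee
Then $h$ and $F$ are multipliers which impose $v=\dot\xi$ and $w'=w$.

\section{A family of models with extra dimensions}

In our notation the lagrangian of \cite{BCG} is
\be
L=-M\sqrt{-\dot x^2-z\,\dot\xi^2}-\frac1{R^2}\sqrt{-w^2}.\label{BCG}
\ee
The electric and magnetic components of $\dot\xi$ enter with opposite signs.
To weight them independently we introduce an auxiliary future-directed vector
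$u$ with $u^2=-1$. For an antisymmetric tensor $v$, let
$(uv)_\nu=u^\mu v_{\mu\nu}$, and let $v_\perp$ be its part orthogonal to $u$ on
both indices. Then
\be
v\cdot v'=v_\perp\cdot v'_\perp-(uv)\cdot(uv'),\qquad
v_\perp^2\geq0,\qquad (uv)^2\geq0 .
\ee
For non-zero $z_e$ and $z_m$ we consider
\be
L=-M\sqrt{-\dot x^2-z_m\,\dot\xi_\perp^2-z_e\,(u\dot\xi)^2}
+\frac1{R^2}\,u\cdot w .\label{family}
\ee
If $z_m=-z_e=z$, the vector $u$ drops out of the square root. Its equation
makes it parallel to $w$, and for future-directed $w$ we recover \eqref{BCG}.
The other orientation of $w$ follows from $(\xi,\eta)\to(-\xi,-\eta)$. If
instead $z_e,z_m>0$, the quadratic form under the root has a single time
direction.

The lagrangian \eqref{family} has the form \eqref{S} with $F=u/R^2$, an einbein
$e>0$, and
\be
L_0=\frac{\dot x^2}{2e}-\frac e2M^2\Phi,\qquad
\Phi=1+\frac1{M^2}\left(\frac{h_\perp^2}{z_m}+\frac{(uh)^2}{z_e}\right).
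\label{L0}
\ee
In fact the equation for $h$ gives $h_\perp=z_m\dot\xi_\perp/e$ and
$uh=-z_e\,u\dot\xi/e$. After substitution, the equation for $e$ says that $Me$
is the square root in \eqref{family}, and \eqref{family} follows. The value
$z_m=0$ can be included by imposing the invariant condition $h_\perp=0$ on $\U$
and omitting the term $h_\perp^2/z_m$.

\section{Exact dimensional reduction}

\subsection{Elimination of the extra coordinates}\label{elim}

Let us return to the general action \eqref{S} and define
\be
\zeta^\mu=\eta^\mu-\xi^{\mu\nu}x_\nu .
\ee
Since $w^\mu=\dot\zeta^\mu+\dot\xi^{\mu\nu}x_\nu$, we have off shell
\be
F\cdot w+h\cdot\dot\xi=F\cdot\dot\zeta+J\cdot\dot\xi .\label{key}
\ee
The change of variables $(\eta,h)\to(\zeta,J)$ is invertible and contains no
derivatives. By the invariance of $\U$, the pair $Z=(F,J)$ belongs to $\U$ if
and only if $(F,h)$ does. The action becomes
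\be
S=\int d\tau\,\big[L_{\rm eff}+F\cdot\dot\zeta+J\cdot\dot\xi\big],\qquad
L_{\rm eff}=L_0(\dot x;F,\,J-F\wedge x,\chi).\label{Leff}
\ee
Its equations fall into three groups.

Varying $\zeta$ and $\xi$ gives $\dot F=\dot J=0$. These constants are the
Noether charges of $Z_\mu$ and $Z_{\mu\nu}$.

Varying $x$ and $\chi$ gives the Euler-Lagrange equations of $L_{\rm eff}$ at
fixed $Z$. The momentum conjugate to $x$ is $\Pi=\de L_0/\de\dot x$.

Varying $Z$ gives
\be
\delta F\cdot\dot\zeta+\delta J\cdot\dot\xi=-\delta_ZL_{\rm eff}
\qquad\text{for all $\delta Z$ tangent to $\U$}.\label{quad}
\ee
This only prescribes components of $\dot\zeta$ and $\dot\xi$ in terms of $x$,
$\dot x$ and $\chi$. It can always be solved by quadratures, and the remaining
components are arbitrary.

We have therefore proved that, \emph{for every invariant action, the space-time
trajectories with charges $Z$ are exactly the trajectories of $L_{\rm eff}$}.
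Notice that $L_{\rm eff}$ is Poincar\'e invariant if $Z$ is transformed by
\eqref{act}. Only the choice of a value of $Z$ reduces the symmetry.

\subsection{The effective action}

Suppose that $F$ is time-like, let $u$ be the unit vector along it, and put
$t=-u\cdot x$ and $x^T=x-tu$. There is a unique decomposition
\be
J=s+F\wedge c,\qquad us=0,\qquad u\cdot c=0 ,
\ee
and it gives
\be
h=s-F\wedge q,\qquad q=x^T-c .\label{h}
\ee
For the models \eqref{family} we have $h_\perp=s$ and $uh=q/R^2$. Hence
$L_{\rm eff}$ is given by \eqref{L0} with
\be
\Phi=\Phi_0+\kappa\,q^2,\qquad \Phi_0=1+\frac{s^2}{z_mM^2},\qquad
\kappa=\frac1{z_eM^2R^4}.\label{Phi}
\ee
In the gauge $Me=1$ the equations are $\ddot x=-\kappa q$ and
$\dot x^2=-\Phi$. With $\omega=\sqrt\kappa$, which is imaginary for $z_e<0$,
their general solution is
\be
q=q_0\cos\omega\tau+\dot q_0\,\frac{\sin\omega\tau}\omega,\qquad
t=t_0+\frac EM\,\tau,\qquad
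E^2=M^2\big(\dot q_0^2+\Phi_0+\kappa q_0^2\big).\label{sol}
\ee
Where $\Phi>0$ we can eliminate the einbein:
\be
S_{\rm eff}=-M\int d\tau\sqrt{-g_{\mu\nu}\dot x^\mu\dot x^\nu},\qquad
g_{\mu\nu}=\Phi\,\eta_{\mu\nu}.\label{Seff}
\ee
For the model \eqref{BCG} the conformal factor is
\be
\Phi=1+\frac{s^2}{zM^2}-\frac{(x^T-c)^2}{zM^2R^4},
\ee
for all $z\neq0$, all $R$ and all initial data. The effective action of
\cite{BCG} is the case $s=0$, $c=x^T(0)$. This is the initial condition
$\dot\xi(0)=0$, which selects the orbits passing through the centre.

With $\beta=\frac12\ln\Phi$, the Ricci tensor of a conformally flat metric is
\[
{\cal R}_{\mu\nu}=-(D-2)(\de_\mu\de_\nu\beta-\de_\mu\beta\,\de_\nu\beta)
-\big(\Box\beta+(D-2)(\de\beta)^2\big)\eta_{\mu\nu}.
\]
Using $\de_\mu\beta=\kappa q_\mu/\Phi$ and
$\de_\mu q_\nu=\eta^T_{\mu\nu}\equiv\eta_{\mu\nu}+u_\mu u_\nu$, we find
\begin{align}
{\cal R}_{\mu\nu}&=-\frac\kappa\Phi\big[(D-2)\eta^T_{\mu\nu}
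+(D-1)\eta_{\mu\nu}\big]
+\frac{\kappa^2}{\Phi^2}\big[3(D-2)q_\mu q_\nu-(D-4)q^2\eta_{\mu\nu}\big],\\
{\cal R}&=-\frac{2(D-1)^2\kappa}{\Phi^2}
-\frac{(D-1)(D-6)\kappa^2q^2}{\Phi^3}.
\end{align}
At $s=0$ and to first order in $\kappa$ these agree with \cite{BCG}, where the
opposite sign convention for the curvature is used.

\subsection{Hamiltonian analysis and spectrum}

By \eqref{Leff} the canonical pairs are $(x,\Pi)$, $(\zeta,F)$ and $(\xi,J)$.
The constraints of \eqref{family} are
\be
\phi_1=\Pi^2+M^2\Phi,\qquad \phi_2=F^2+R^{-4}.
\ee
They do not contain $\zeta$ or $\xi$, so they are first class and have no
ordering ambiguity. We solve $\phi_2\Psi=0$ on the branch $F^0>0$ by writing
\be
\Psi=\int d\nu(Z)\,e^{i(F\cdot\zeta+J\cdot\xi)}\varphi_Z(x),\qquad
d\nu=\delta(F^2+R^{-4})\,\theta(F^0)\,d^DF\prod_{\mu<\nu}dJ_{\mu\nu}.
\ee
Then $\phi_1\Psi=0$ is the Klein-Gordon equation
$(\Box-M^2\Phi)\varphi_Z=0$. For modes proportional to $e^{-iEt}$, the quantity
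$E^2$ belongs to the spectrum of
\be
-\nabla_q^2+M^2\Phi_0+M^2\kappa q^2\qquad\text{on }L^2(\mathbb R^{D-1}).
\label{op}
\ee
For $z_e>0$ this is an isotropic oscillator, and the exact spectrum is
\be
E_n^2=M^2+\frac{s^2}{z_m}+\frac{2n+D-1}{R^2\sqrt{z_e}},\qquad n=0,1,2,\dots
\label{spec}
\ee
At fixed $Z$, level $n$ has degeneracy $\binom{n+D-2}{n}$. For $s=0$ it
consists of the symmetric traceless tensors of $SO(D-1)$ of ranks
$n,n-2,\dots$. The spacing of the $E_n^2$ agrees with \cite{BCG}. Equation
\eqref{spec} adds the dependence on $s$ and the zero-point energy of all $D-1$
oscillators.

The translation generator at fixed $\xi$ and $\eta$ is
$P_\nu=\Pi_\nu-F^\mu\xi_{\mu\nu}$. Hence $E=-R^2F\cdot P$ is a Casimir of the
algebra. It is the natural quantity to bound from below, because the
$Z_{\mu\nu}$ transformations shift $P$ by an arbitrary vector orthogonal to
$F$. There are three cases.

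\begin{enumerate}
\item[1)] $z_e>0$, $z_m<0$. For large $s^2$ we have $\Phi_0<0$ and $E_0^2<0$,
with no lower bound. There are modes growing exponentially in $t$. Classically,
a circle of radius $\sqrt{-\Phi_0/(2\kappa)}$ is a solution \eqref{sol} with
$E=0$, that is, a closed orbit at fixed time.

\item[2)] $z_e<0$. The expectation value of \eqref{op} tends to $-\infty$ when
a fixed wave packet is translated to large $q$. Again $E^2$ is unbounded below.
Trajectories through points with $\Phi<0$ are space-like there.

\item[3)] $z_e>0$, $z_m>0$. Now $\Phi\geq1$, every trajectory is time-like, and
$E_n^2>M^2$ in every sector.
\end{enumerate}

In the third case the solutions $\varphi_Z$ with $E>0$ have positive
Klein-Gordon norm. A Poincar\'e transformation maps them isometrically onto the
solutions with the transformed charges, and it preserves $d\nu$. The generators
$Z_\mu$ and $Z_{\mu\nu}$ act by multiplication. The direct integral of these
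Hilbert spaces therefore carries a unitary representation of the whole
coadjoint Poincar\'e group.

In conclusion, \emph{for non-zero $z_e$ and $z_m$, the model \eqref{family} is
free of tachyons if and only if both are positive}. The model \eqref{BCG} has
$z_ez_m=-z^2$, so it is unstable for both signs of $z$. For $z<0$ the
instability lies outside the sector $s=0$ considered in \cite{BCG}. Taking
$z_m=0$ and $z_e>0$ removes all the other sectors, and gives a stable model
with a purely discrete spectrum of $E$.

\section{The effective geometries}

\subsection{Classification}\label{class}

Let $g$ be a smooth Lorentzian metric on an open subset $V$ of Minkowski space,
and let $\tau_g$ be its proper time. We say that an invariant action
\emph{induces} $g$ at the charges $Z$ if the curves $(x,\Pi)$ given by its
solutions with charges $Z$ are exactly the time-like geodesics of $g$, with
$\Pi_\mu=Mg_{\mu\nu}\,dx^\nu/d\tau_g$. For example, \eqref{L0} restricted to
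$\Phi>0$ induces \eqref{Seff}. Let $K_Z$ be the subgroup of the Poincar\'e
group that fixes $Z$ under \eqref{act}. In this subsection $F$ may be
time-like, null, space-like or zero.

Suppose first that $g$ is induced at $Z$. The solutions with these charges
sweep out the set
\be
\{(x,\Pi):\ x\in V,\ \ g^{\mu\nu}(x)\Pi_\mu\Pi_\nu=-M^2\}.\label{shell}
\ee
An element of $K_Z$ maps such solutions to solutions with the same charges, and
it acts by $(x,\Pi)\to(\Lambda x+a,\Lambda\Pi)$. It therefore preserves
\eqref{shell}. By homogeneity, the hyperboloid over $x$ determines the
quadratic form $g^{\mu\nu}(x)$ on an open cone, and hence completely. Thus $V$
and $g$ are invariant under $K_Z$.

Conversely, suppose that $V$ and $g$ are invariant under $K_Z$. Take for $\U$
the Poincar\'e orbit of $Z$. If $Y=\gamma Z$ is a point of $\U$ and the origin
belongs to $\gamma V$, we set
\be
G(Y)=(\gamma_*g)(0),
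\ee
where $\gamma_*g$ is the metric transported by the Poincar\'e transformation
$\gamma$. The point $Y$ determines $\gamma$ up to right multiplication by
$K_Z$, so $G$ and its domain are well defined. The domain is open and $G$ is
smooth, since $\gamma\mapsto\gamma Z$ has smooth local sections. Lorentz
transformations fix the origin, so the domain is Lorentz invariant and $G$ is a
Lorentz covariant function of $Y$. It follows that
\be
L_0=\frac1{2e}\,G_{\mu\nu}(F,h)\,\dot x^\mu\dot x^\nu-\frac e2M^2,
\qquad e>0,\label{LG}
\ee
defines an invariant action. Now $(F,J-F\wedge x)$ is the image of $Z$ under
the translation by $-x$. Therefore $G(F,J-F\wedge x)$ is defined precisely for
$x\in V$, and it equals $g(x)$. By Section \ref{elim}, the action \eqref{LG}
induces $g$.

We have proved that \emph{a metric is induced at the charges $Z$ by some
invariant action if and only if it is invariant under $K_Z$}.

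For time-like $F$ the group $K_Z$ is easily found from $J=s+F\wedge c$. Its
elements satisfy $\Lambda F=F$, $\Lambda s=s$ and $\Lambda c+a^T=c$, so they
act as
\be
t\to t+{\rm const},\qquad q\to\Lambda q,\qquad
\Lambda\in SO(D-1),\quad \Lambda s=s .
\ee
These always include the rotations in the $[(D-1)/2]$ orthogonal planes in
which $s$ takes its normal form. There are no other rotations when the skew
eigenvalues of $s$ are non-zero and distinct in absolute value.

Consequently, \emph{the metrics induced with a time-like $F$ are exactly those
which, in some Poincar\'e frame, are independent of $t$ and invariant under the
rotations in $[(D-1)/2]$ orthogonal spatial planes}. In $D=4$ they are the
stationary axisymmetric metrics. At $s=0$ one obtains all the stationary
spherically symmetric metrics. These include anti de Sitter space and the
static patch of de Sitter space.

\subsection{Rotating black holes}

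The preceding construction treats one orbit of charges at a time. We now give a
single action in which the spin of the geometry is an integration constant. Let
$D\geq4$, $F=u/R^2$, and define
\be
A^\mu{}_\nu=R^2h^\mu{}_\nu,\qquad \Delta(y)=\det(y-A).
\ee
We work on the open set where $\Delta$ has a positive root $r$. We will see
that this root is unique and simple. Let $k$ be its eigenvector,
\be
Ak=rk,\qquad k\cdot u=1 .
\ee
It is null, because $A$ is antisymmetric and $r\neq0$. With a constant $\mu_0$,
and with $\Phi$ as in \eqref{L0}, we take
\be
L_0=\frac1{2e}\,G_{\mu\nu}\dot x^\mu\dot x^\nu-\frac e2M^2\Phi,\qquad
G_{\mu\nu}=\eta_{\mu\nu}+\frac{2\mu_0\,r^2}{\Delta'(r)}\,k_\mu k_\nu .
\label{BH}
\ee
This contains no preferred point or direction, and it defines an invariant
action. For $\mu_0=0$ it reduces to \eqref{L0}.

To find the effective metric we insert \eqref{h}. In the rest frame of $u$,
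with $\sigma=R^2s$,
\be
A=\begin{pmatrix}0&-q^{\,\rm t}\\-q&\sigma\end{pmatrix},\qquad
\Delta(y)=y\,\det(y-\sigma)\,\big[1-q^{\,\rm t}(y^2-\sigma^2)^{-1}q\big].
\ee
Here we used that the symmetric part of $(y-\sigma)^{-1}$ is
$y(y^2-\sigma^2)^{-1}$.

Write $D=2m+\varepsilon$ with $\varepsilon=0,1$. Choose orthogonal planes, with
polar coordinates $(\rho_i,\theta_i)$ for $q$, in which $\sigma$ generates
rotations with angular velocities $a_i$. For even $D$ one axis is left over. We
call its coordinate $\rho_m$, set $a_m=0$, and omit $\theta_m$. Define the
monic polynomials
\be
B(\lambda)=\prod_{i=1}^m(\lambda+a_i^2),\qquad
N(\lambda)=B(\lambda)\Big(1-\sum_{i=1}^m\frac{\rho_i^2}{\lambda+a_i^2}\Big).
\label{BN}
\ee
Then $\Delta(y)=y^\varepsilon N(y^2)$. For $q\neq0$ the bracket in \eqref{BN}
has positive derivative on $\lambda>0$. The positive root is therefore unique
and simple, and it satisfies
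\be
\sum_i\frac{\rho_i^2}{r^2+a_i^2}=1 .\label{r}
\ee
The eigenvector has $k^0=-1$ and spatial part
$(r-\sigma)^{-1}q=(r+\sigma)(r^2-\sigma^2)^{-1}q$, so that
\be
k_\mu dx^\mu=dt+\sum_i\frac{r\rho_i\,d\rho_i+a_i\rho_i^2\,d\theta_i}
{r^2+a_i^2}.\label{k}
\ee
Finally $\Delta'(r)=2r^{1+\varepsilon}N'(r^2)$, which gives
\be
G_{\mu\nu}=\eta_{\mu\nu}+\frac{\mu_0}U\,k_\mu k_\nu,\qquad
U=r^{\varepsilon-1}N'(r^2)
=r^{\varepsilon-1}B(r^2)\sum_i\frac{\rho_i^2}{(r^2+a_i^2)^2}.\label{KS}
\ee
Equations \eqref{r}--\eqref{KS} are the Kerr-Schild form of the Ricci flat
Myers-Perry metric, with mass parameter $\mu_0$ and rotation parameters $a_i$
\cite{MP}. The same formulae are recalled in Section 1 of \cite{GLPP}. In $D=4$
we have $U=r+a^2\rho_2^2/r^3$, which is the Kerr metric.

Thus \eqref{BH} has effective metric $\Phi G$ where $\Phi>0$. In particular,
\emph{for $1/z_e=1/z_m=0$ the space-time trajectories of \eqref{BH} are exactly
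the time-like geodesics of the Myers-Perry metrics in the region $r>0$}. The
velocity $u$, the position $c$ and the rotation parameters of the black hole
are all determined by the charges. The momentum \eqref{h} is the closed
conformal Killing-Yano tensor of flat space that appears in \cite{FK,FKKrev}.

For $z_m=-z_e=z$, the action \eqref{BH} is a deformation of \eqref{BCG} also in
the original variables. At $\mu_0=0$ the stationary point in $u$ is
non-degenerate for time-like $w$, and $u$ decouples from $(h,e)$. The
dependence on $h$ is a non-degenerate quadratic form. After eliminating $h$,
the second derivative in $e$ is $(\dot x^2+z\dot\xi^2)/e^3\neq0$. By the
implicit function theorem, $u$, $h$ and $e$ can be eliminated locally for small
$\mu_0$, wherever $r>0$. This gives an ordinary lagrangian
$L(\dot x,\dot\xi,w)$ which tends to \eqref{BCG} as $\mu_0\to0$.

\subsection{Separation of variables}

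We now keep both the black hole and the oscillator interaction. Since $k$ is
null, the mass-shell condition of \eqref{BH} is
\be
\Pi^2-\frac{\mu_0}U\,(k\cdot\Pi)^2+M^2(\Phi_0+\kappa q^2)=0 .\label{HJ}
\ee
Assume that the $a_i^2$ are distinct and that $\rho_i\neq0$. The roots
$\lambda_1=r^2>\lambda_2>\dots>\lambda_m$ of $N$ interlace the numbers
$-a_i^2$, and they are Jacobi's ellipsoidal coordinates. Put
$N_\alpha=N'(\lambda_\alpha)$. From \eqref{BN} we get
$\rho_i^2=-N(-a_i^2)/B'(-a_i^2)$, and therefore
\be
\frac{\de\rho_i}{\de\lambda_\alpha}=\frac{\rho_i}{2(\lambda_\alpha+a_i^2)},
\qquad
\sum_id\rho_i^2=\sum_\alpha\frac{N_\alpha}{4B(\lambda_\alpha)}\,
d\lambda_\alpha^2 .\label{ell}
\ee
The cross terms vanish because the sum in \eqref{BN} equals one at every root.
The partial fraction expansion of $1/N$, and the expansion of \eqref{BN} at
large $\lambda$, give
\be
\frac1{\rho_i^2}=\sum_\alpha\frac{B'(-a_i^2)}{N_\alpha(\lambda_\alpha+a_i^2)},
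\qquad q^2=\sum_ia_i^2+\sum_\alpha\lambda_\alpha .
\ee
Summing the residues of $\lambda^j/N$, we also have
\be
\sum_\alpha\frac{\lambda_\alpha^j}{N_\alpha}=0\quad(0\leq j\leq m-2),\qquad
\sum_\alpha\frac{\lambda_\alpha^{m-1}}{N_\alpha}=1,\qquad
\sum_\alpha\frac{\lambda_\alpha^m}{N_\alpha}=\sum_\alpha\lambda_\alpha .
\label{lag}
\ee

Let $p_\alpha$, $\ell_i$ and $-E$ be the momenta of $\lambda_\alpha$,
$\theta_i$ and $t$, with $\ell_m=0$ for even $D$. By \eqref{k} and \eqref{ell},
\be
k\cdot\Pi=E+2rp_1+\sum_i\frac{a_i\ell_i}{r^2+a_i^2}.
\ee
Apart from the constants $E$ and $\ell_i$, this involves only $\lambda_1$ and
$p_1$. Equation \eqref{HJ} then becomes $\sum_\alpha H_\alpha/N_\alpha=0$,
where
\begin{align}
H_\alpha={}&4B(\lambda_\alpha)\,p_\alpha^2+M^2\kappa\,\lambda_\alpha^m
+\Big(M^2\Phi_0+M^2\kappa\sum_ia_i^2-E^2\Big)\lambda_\alpha^{m-1}\nonumber\\
&+\sum_i\frac{B'(-a_i^2)\,\ell_i^2}{\lambda_\alpha+a_i^2}
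-\delta_{\alpha1}\,\mu_0\,r^{1-\varepsilon}(k\cdot\Pi)^2 .
\end{align}
Each $H_\alpha$ depends on the single pair $(\lambda_\alpha,p_\alpha)$. By
\eqref{lag}, the Hamilton-Jacobi equation is solved by
\be
H_\alpha=\sum_{j=0}^{m-2}C_j\,\lambda_\alpha^j,\qquad \alpha=1,\dots,m ,
\ee
with arbitrary constants $C_j$. The $E$, $\ell_i$ and $C_j$ are the $D-1$
constants of a complete integral. Hence, \emph{for distinct $a_i^2$, the model
\eqref{BH} is separable for all $\mu_0$, $z_e$ and $z_m$}. For $\Phi=1$ this
reduces to the known separability of Myers-Perry geodesics \cite{FKK}.

\section{Strings and $p$-branes}

Let the world-volume be $\mathbb R\times\Sigma_p$, with $\Sigma_p$ connected
and oriented, and with coordinates $\sigma^a$. We keep $x^\mu$ as scalars, but
we promote $\xi^{\mu\nu}$ and $\eta^\mu$ to world-volume $p$-forms. The field
strengths
\be
\Omega_2^{\mu\nu}=d\xi^{\mu\nu}\equiv v^{\mu\nu}\,d^{p+1}\sigma,\qquad
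\Omega_3^\mu=d\eta^\mu-dx_\nu\wedge\xi^{\mu\nu}\equiv w^\mu\,d^{p+1}\sigma
\ee
are invariant under \eqref{transf} when $\epsilon^\mu$ and $\epsilon^{\mu\nu}$
are closed $p$-forms. Taking them to be constant multiples of a volume form on
$\Sigma_p$, we obtain the coadjoint Poincar\'e algebra. The generalisation of
\eqref{family} to a brane of tension $T$ is
\be
S=\int d^{p+1}\sigma\left[-T\sqrt{-\det(\de_ax\cdot\de_bx)-z_mv_\perp^2
-z_e(uv)^2}+\frac1{R^2}\,u\cdot w\right].\label{brane}
\ee
For $p=0$ and $z_m=-z_e$ this is again the model of \cite{BCG}.

The computation of Section 3 puts \eqref{brane} in first order form, with $M$
replaced by $T$ and $\dot x^2$ by the determinant. With
$\zeta^\mu=\eta^\mu-x_\nu\xi^{\mu\nu}$, the identity \eqref{key} becomes
\be
F\cdot\Omega_3+h\cdot\Omega_2=F\cdot d\zeta+J\cdot d\xi .
\ee
Varying the $p$-forms now gives $dF=dJ=0$, so the charges are constant over the
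whole world-volume. The analogue of \eqref{quad} prescribes the top forms
$d\zeta$ and $d\xi$, and it is solved by integrating along $\mathbb R$. Where
$\Phi>0$, the embedding therefore obeys exactly the equations of
\be
S_{\rm eff}=-T\int d^{p+1}\sigma\,
\sqrt{-\det\big(g_{\mu\nu}\,\de_ax^\mu\de_bx^\nu\big)},\qquad
g_{\mu\nu}=\Phi^{1/(p+1)}\,\eta_{\mu\nu},
\ee
with $\Phi$ given by \eqref{Phi} and $M\to T$.

The same steps apply if the determinant in the first order action is formed
with any of the tensors $G_{\mu\nu}(F,h)$ of Section 5. Taking $\Phi=1$, we
conclude that \emph{every metric which can be induced for a particle can also
be induced for a Nambu-Goto $p$-brane}. This includes the Myers-Perry metrics.

\section{Conclusions and outlook}

We have eliminated exactly the extra coordinates of any lagrangian built from
the coadjoint Poincar\'e MC forms. For the model of \cite{BCG} this removes the
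limit and the restriction on the initial data. It also reveals an instability,
which is absent in the one-time models \eqref{family} with $z_e,z_m>0$. The
metrics that can be induced are precisely those invariant under the stabiliser
of the charges. They include rotating black holes in all dimensions $D\geq4$,
for particles as well as for branes.

The effective metrics are backgrounds for a test particle or brane. The
coadjoint Poincar\'e symmetry fixes the isometries they must have, but it does
not impose the Einstein equations: the Ricci flatness of \eqref{KS} comes from
the choice \eqref{BH}. It would be interesting to find a principle that selects
this action.

Our stability result concerns the free one-particle theory, and interactions
remain to be studied. The brane action \eqref{brane} differs from the one
suggested in \cite{BCG}, where $\xi^{\mu\nu}$ and $\eta^\mu$ are propagating
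world-volume scalars. We have not solved that theory.

\end{document}
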